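# Random access is hard for classical grammar compressors: a short, self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** De and Kempa proved that random access to a string of length $N$ needs $\Omega(\log N/\log\log N)$ cell probes when the space is within a polylogarithmic factor of the output size of Sequitur, Sequential, Bisection, LZD, or any global grammar compressor. We give a short proof whose only external ingredient is Hoeffding's inequality. It also covers bounded-error data structures and space polynomial in the compressed size.

## 1. Introduction

Write $|\mathrm{Alg}(T)|$ for the size of the grammar that a compressor Alg produces from $T$. Logarithms are binary.

**Theorem 1.** *Let Alg be any global algorithm (for example RePair, Greedy or LongestMatch), or one of Sequitur, Sequential, Bisection and LZD. Let $c\ge1$ be an integer. There is no cell-probe data structure that, for all large $N$ and all strings $T$ of length $N$,*

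- *stores $T$ in at most $(|\mathrm{Alg}(T)|\cdot\log N)^c$ cells of at most $\log^c N$ bits, and*
- *returns any requested letter of $T$, with probability at least $2/3$, in $o(\log N/\log\log N)$ probes.*

This contains the main theorem of De and Kempa [DK, Theorem 1.1], in which the space is $O(|\mathrm{Alg}(T)|\log^{O(1)}N)$.

### Previous work

Verbin and Yu [VY] proved the lower bound for structures that must handle arbitrary grammars. They reduce from parity range counting, whose hardness is a theorem of Pătraşcu [P07, P11]. Duyster and Kociumaka [DuK] obtained tight trade-offs for arbitrary grammars in almost all parameter regimes, including bounded error, from the communication complexity of lopsided set disjointness. These results do not give Theorem 1, because a particular compressor may produce a grammar far larger than the smallest one.

The only proof I know for these compressors is the "grammar boosting" proof of [DK]. It takes the Verbin–Yu grammar, inserts a marker into each rule, and lists every marked expansion twice between fresh separators. Global algorithms are handled in thirteen lemmas that identify every possible intermediate grammar. Sequitur is handled by an eight-phase nested induction that tracks temporary rules. LZD needs a different marked construction and its own reduction.

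### What is new

We start from the dyadic blocks of a string instead of from a general grammar. The two devices of [DK], listing and marking, then come apart: no compressor needs both.

1. **Sequitur, Sequential and LZD need no markers.** One plain list of the blocks serves all three. On it, Sequitur behaves as a binary counter and never splits or deletes a rule.
2. **Global algorithms need no list.** A local invariant and a count of markers replace the classification of intermediate grammars. We keep from [DK] the idea of examining the highest marker in a repeated string.
3. **Range counting and communication complexity are not needed.** The table of values of a simple tabulation hash function has very few distinct blocks, and a union bound shows that it is hard to access.

Hard strings of polylogarithmic grammar size already appear in [VY, DuK], so the contribution in item 3 is the elementary proof. It is a cell-sampling argument in the style of [S, PTW, L], combined with an independence property of simple tabulation from [PT].

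As in [DK], the hard alphabets grow with $N$, except for Bisection. Here they have polylogarithmic size. We do not treat the other results of [DK], on LZ78, parsing and RNA folding.

## 2. Definitions

In the cell-probe model, a query adaptively reads memory cells, and only the reads are counted. Space and probe bounds are worst-case. The query algorithm may know $N$ and may share random coins with the preprocessing. Positions in strings start at $0$.

A grammar has one rule per nonterminal and derives a single string from its start symbol $S$. Its size is the total length of its right-hand sides. A word is *repeated* if it has length at least 2 and has two non-overlapping occurrences in the right-hand sides. A *pair* is a word of length 2. We use the same definitions of the compressors as [DK].

**Global algorithms** [CLL]. A repeated word is *maximal* if no longer word has at least as many non-overlapping occurrences. Start with $S\to T$. While a maximal word exists, choose one, say $s$, replace its occurrences from left to right by a new nonterminal $X$, and add the rule $X\to s$. A longest repeated word is maximal, so the final grammar has no repeated word.

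**Sequential** [YK]. Repeatedly append to the start rule the nonterminal other than $S$ whose expansion is the longest prefix of the unread input. If there is none, append the next letter. After each such step, replace a repeated pair, if any, by a new nonterminal, and inline any nonterminal that is used only once.

**Sequitur** [NW]. Append the input to the start rule one letter at a time. After each letter, apply the first applicable reduction below, until none applies.

1. If the last pair of the start rule is the right-hand side of another nonterminal, replace it by that nonterminal.
2. If this pair is repeated, replace both occurrences by a new nonterminal.
3. Inline a nonterminal that is used only once.

**LZD** [GBIT]. Parse the input from left to right into phrases, each consisting of two consecutive matches (the last phrase may have one). A match is the longest prefix of the unread input that is a letter or an earlier phrase. The grammar size is three times the number of phrases.

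**Bisection** [KYNC]. On an input whose length is a power of two, halve recursively and create one nonterminal for each distinct string obtained.

## 3. Every compressor can be made as good as Bisection

Let $A$ be a binary string whose length $L\ge2$ is a power of two. An integer interval $[k2^h,(k+1)2^h)$ is *dyadic*, and the substring of $A$ on a dyadic interval is a *block*.

Let $w_1,\dots,w_m$ be the distinct blocks of length at least 2, in order of nondecreasing length, so that $w_m=A$. Write $w_i=u_iv_i$ with $|u_i|=|v_i|$. Each half is a letter or an earlier $w_j$.

**Lemma 2.** *For each Alg in Theorem 1 there is a string $T$ such that*
$$L\le |T|\le 5L\log L\qquad\text{and}\qquad |\mathrm{Alg}(T)|\le 9m,$$
*and each $A[q]$ stands in $T$ at a position determined by $q$, $L$ and $|T|$.*

For Bisection take $T=A$, which gives size at most $2m+2$. Two cases remain.

### 3.1 LZD, Sequential and Sequitur

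Let
$$T=w_1\#w_1\#\#\;\;w_2\#w_2\#\#\;\cdots\;w_m\#w_m\#\#,$$
where **each $\#$ stands for a different new letter**. Call $w_i\#w_i\#\#$ *line $i$*. Since $\sum_i|w_i|\le L\log L$ and $m<L$, the length bound holds. Also $A[q]=T[|T|-L-2+q]$.

The words $w_1,\dots,w_{i-1}$ contain no $\#$, have power-of-two lengths, and differ from $w_i$. Therefore:

> (∗) Among single letters and $w_1,\dots,w_{i-1}$, the longest prefix of $u_iv_i\#\cdots$ is $u_i$, and the longest prefix of $v_i\#\cdots$ is $v_i$.

**LZD.** A phrase containing a $\#$ never matches again. By induction and (∗), line $i$ is parsed into the three phrases $(u_i\cdot v_i)$, $(\#\cdot w_i)$ and $(\#\cdot\#)$. The size is $9m$.

**Sequential and Sequitur.** Give $w_j$ the *name* $X_j$, and let each letter be its own name. The *weight* of a symbol is the length of the word it names. Let $U_j,V_j$ be the names of $u_j,v_j$. We show by induction that after line $i$ both algorithms hold the grammar
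$$G_i:\qquad S\to X_1\#X_1\#\#\cdots X_i\#X_i\#\#,\qquad X_j\to U_jV_j\quad(j\le i).$$
This suffices, since $|G_m|=7m$. Both algorithms begin with $G_0$, whose start rule is empty.

Suppose the algorithm holds $G_{i-1}$. We use three facts.

- A pair containing a $\#$ is never repeated.
- The $\#$-free pairs of $G_{i-1}$ are the $U_jV_j$ with $j<i$. Each has two equal weights, and none is $U_iV_i$.
- Each nonterminal $X_j$ occurs twice in a part of the start rule that the steps below leave untouched, so it is never inlined.

By (∗), Sequential appends $U_i,V_i,\#,U_i,V_i$. Only the last of these steps creates a repeated pair. The algorithm adds $X_i\to U_iV_i$, appends $\#\#$, and holds $G_i$.

For Sequitur, call the part of the start rule after all its $\#$'s the *tail*. Consider either copy of $w_i$ in line $i$. We claim that reading its first $p<|w_i|$ letters changes only the tail, and that the tail then names consecutive blocks of $w_i$ whose lengths are the terms of the binary expansion of $p$, in decreasing order.

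Indeed, appending a letter increments this binary counter. Whenever the last two symbols of the tail have equal weight, they name the two halves of a block of $w_i$. If that block is shorter than $w_i$, it is some $w_j$ with $j<i$, and reduction 1 performs the carry.

If the copy is not finished, the carries end with strictly decreasing weights, and no further reduction applies. To see this, note that the last pair, if there is one, contains a $\#$ or has unequal weights. In the second case it does not recur in the tail, where all weights are distinct. It does not occur elsewhere either: every other $\#$-free pair is an old right-hand side or the $U_iV_i$ left by the first copy, and so has equal weights. This proves the claim.

At the last letter of the copy, the carries end with the tail $U_iV_i$. For the first copy this pair is new, and nothing happens. For the second copy, reduction 2 creates $X_i\to U_iV_i$. After reading $\#\#$, Sequitur holds $G_i$.

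### 3.2 Global algorithms

Take new letters $\mu_1<\dots<\mu_m$, called *markers*. Define
$$\langle 0\rangle=0,\qquad\langle1\rangle=1,\qquad \langle w_i\rangle=\langle u_i\rangle\,\mu_i\,\langle v_i\rangle,$$
and let $T=\langle A\rangle$. Then $|T|=2L-1$ and $A[q]=T[2q]$.

Cut the current right-hand sides at all markers higher than $\mu_i$, discarding those markers. Call the resulting parts the *$i$-pieces*. We show that every global algorithm maintains two properties.

- **(a)** Every right-hand side has odd length and has markers exactly in its second, fourth, sixth, … places.
- **(b)** For each $i$, all $i$-pieces containing $\mu_i$ are copies of one word $R_i$, in which $\mu_i$ occurs once.

Initially (a) is clear. For (b), each occurrence of $\mu_i$ is the centre of a copy of $\langle w_i\rangle$ produced by the recursion. The other markers in this copy belong to shorter blocks. The letters adjacent to the copy, if any, are markers of longer blocks. So the copy is an $i$-piece, and $R_i=\langle w_i\rangle$.

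Now suppose the algorithm chooses a maximal word $s$. By (a), $s$ contains a marker. Let $\mu_i$ be its highest one. Every occurrence of $s$ lies in an $i$-piece containing $\mu_i$, and by (b) different occurrences lie in different pieces. Thus $R_i$ contains $s$ and has at least as many non-overlapping occurrences. By maximality, $s=R_i$.

The step therefore contracts every $i$-piece containing $\mu_i$ to a new symbol $X$, and adds the rule $X\to R_i$. Both properties survive:

- Pieces begin and end with non-markers, so (a) is preserved.
- For $j>i$, each occurrence of $s$ lies inside a $j$-piece and avoids $\mu_j$. All occurrences are replaced, so all copies of $R_j$ change in the same way. Hence (b) holds for $j$.
- For $j\le i$, every $i$-piece after the step is either $X$ or a copy of an earlier $i$-piece. The $j$-pieces come from cutting the $i$-pieces further, so the same is true of them. Hence (b) holds for $j$.

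After the step, $\mu_i$ occurs only once. No step increases the number of occurrences of a marker, so $\mu_i$ never again lies in a repeated word. There are thus at most $m$ steps and at most $m+1$ rules.

In the final grammar no $\mu_i$ occurs twice, since otherwise $R_i$, which has length at least 3, would be repeated. By (a), the size is twice the number of marker occurrences plus the number of rules. This is at most $3m+1$, which completes the proof of Lemma 2. ∎

## 4. Hard strings with few blocks

Fix an integer $a\ge1$, let $d$ tend to infinity through powers of two, and put
$$B=d^{a+3},\qquad L=B^d.$$
Write a position $q\in[0,L)$ in base $B$ as $q_1\cdots q_d$, most significant digit first. For a tuple $x=(x_1,\dots,x_d)$ of tables $x_j\in\{0,1\}^B$, define $A_x\in\{0,1\}^L$ by
$$A_x[q]=x_1[q_1]\oplus\cdots\oplus x_d[q_d].$$

**The string $A_x$ has at most $4dB$ distinct blocks.** A dyadic interval fixes $q_1,\dots,q_{j-1}$ for some $j$, confines $q_j$ to one of the fewer than $2B$ dyadic intervals $I\subseteq[0,B)$, and leaves the later digits free. Its block is determined by $j$, $I$, and the single bit $x_1[q_1]\oplus\dots\oplus x_{j-1}[q_{j-1}]$.

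**Lemma 3.** *No data structure stores every $x$ in $M=d^{O(1)}$ cells of $d^a$ bits and returns each $A_x[q]$, with probability at least $2/3$, in $t=o(d)$ probes.*

*Proof.* Suppose one does. By averaging, fix the coins so that the answer is right for at least $2/3$ of all choices of $(x,q)$. Each query is now a decision tree, and we may assume that it makes exactly $t$ probes.

A *transcript* $\tau$ is a sequence of $t$ addresses together with $t$ cell contents. Let $Q_\tau$ be the set of queries that, when fed these contents, probe exactly these addresses in order. Each $q\in Q_\tau$ then outputs a bit, its *guess* under $\tau$. Neither $Q_\tau$ nor the guesses depend on $x$.

Let $r=B/d=d^{a+2}$. A set of more than $r^d$ queries takes more than $r$ values in some digit $j$. It therefore contains $r$ queries whose $j$th digits are distinct. Repeatedly removing such $r$-sets, we partition each $Q_\tau$, once and for all, into *groups* of $r$ queries and at most $r^d$ leftover queries.

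Choose $x$ uniformly at random. The $r$ true answers in a group are independent fair bits, because they involve distinct entries of one table $x_j$. By Hoeffding's inequality [H], the probability that more than $0.6r$ of the group's guesses are right is at most $e^{-r/50}$. The number of groups, over all transcripts, is at most
$$L\cdot\bigl(M2^{d^a}\bigr)^t=2^{O(d^{a+1})}=2^{o(r)}.$$
So for all but an $o(1)$ fraction of the inputs $x$, every group has at most $0.6r$ right guesses.

Fix such an $x$. Only $M^t$ transcripts agree with its memory, one for each address sequence. Their sets $Q_\tau$ partition the queries, and their guesses are the actual outputs. The number of leftover queries in these sets is at most
$$M^t r^d=d^{o(d)}\cdot L/d^{d}=o(L).$$
Hence at most $(0.6+o(1))L$ queries are answered correctly on $x$. The overall success rate is at most $0.6+o(1)<2/3$, a contradiction. ∎

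## 5. Proof of Theorem 1

Suppose the data structure exists, and take $a=2c$ in Section 4. Given $x$, apply Lemma 2 to $A_x$. The resulting string $T$, of length $N$, satisfies
$$|\mathrm{Alg}(T)|\le36dB=d^{O(1)},\qquad \log N=\Theta(\log L)=\Theta(d\log d).$$
The assumed structure for $T$ therefore has $d^{O(1)}$ cells, each of at most $\log^cN\le d^a$ bits when $d$ is large. It makes $o(\log N/\log\log N)=o(d)$ probes.

Store $N$ in one more cell. To return $A_x[q]$, read $N$, compute the corresponding position of $T$, and query it. This contradicts Lemma 3. ∎

## 6. Remark: less compressible strings

The hard strings of [DK] have compressed size about $\sqrt N$, while ours have polylogarithmic compressed size. Lemma 2 covers their regime too, using the theorem of Pătraşcu that they cite [P07, P11]. It concerns $n$ points on an $n\times n$ grid, stored in $n\log^{O(1)}n$ cells of $O(\log n)$ bits. It says that returning the parity of the number of points dominated by a query point takes $\Omega(\log n/\log\log n)$ probes.

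Let $n$ be a power of two and, following [VY], let $A$ list the $n^2$ answers row by row. Fewer than $n$ blocks are longer than a row. The blocks of a length $\ell\le n$ lie in $n/\ell$ vertical strips. From one row to the next, the block in a strip is kept or complemented, unless the new row has a point in that strip. So there are at most $2(n/\ell+n)$ distinct blocks of length $\ell$, and $m=O(n\log n)$.

Lemma 2 now gives strings of length $n^{2+o(1)}$ with $|\mathrm{Alg}(T)|=O(n\log n)$. Random access to them in $n\log^{O(1)}n$ cells needs $\Omega(\log n/\log\log n)$ probes.
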